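\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{que}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\aQl}{\overline{\mathbb Q}_\ell}
\newcommand{\aZl}{\overline{\mathbb Z}_\ell}
\newcommand{\aFl}{\overline{\mathbb F}_\ell}
\newcommand{\bX}{\overline X}
\newcommand{\bU}{\overline U}
\newcommand{\bT}{\overline T}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
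\newcommand{\eps}{\epsilon}

\title{Counting irreducible mod $\ell$ rank 2 sheaves on curves:\\ the conjecture of B\"ockle and Khare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a smooth projective curve $X$ of genus $g\ge2$ over $\F_q$, and write $X_n$ for its base change to $\F_{q^n}$. B\"ockle and Khare conjectured that the number of irreducible rank 2 mod $\ell$ sheaves on $X_n$ is asymptotic to Drinfeld's count of the $\ell$-adic ones, as $n\to\infty$ through integers prime to $\ell$. We show that this is false for every $X$ and every $\ell$. We then prove that, for each large $n$, Drinfeld's count is correct to within a factor $1-\eps$ for all but $O_\eps(n/\log n)$ primes $\ell$.

For fixed $\ell$ we show that only high ramification of coefficient fields can keep the mod $\ell$ count from having Drinfeld's exponent. For $g\ge10$ and $q\ell$ odd, we also produce exponentially many non-dihedral mod $\ell$ sheaves, in particular for all large $n$ for which no dihedral sheaf exists. The corrected conjecture for fixed $\ell$ remains open.
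\end{abstract}

\section{Introduction}

\subsection{$\ell$-adic and mod $\ell$ representations of $\pi_1(X)$}

Throughout, $X$ is a smooth, projective, geometrically connected curve of genus $g\ge2$ over $\F_q$, with Jacobian $J$, and $\ell$ is a prime other than the characteristic $p$. For $n\ge1$ put $Q=q^n$ and $k=\F_Q$, and let $X_n$ and $\bX$ be the base changes of $X$ to $k$ and to $\overline k$. We write $h_n$ for $\#J(k)$, $h_{n,\ell}$ for the $\ell$-part of $h_n$, and $r_n$ for $\dim_{\F_2}J(k)[2]$.

Consider the irreducible two-dimensional representations of $\pi_1(\bX)$ whose isomorphism class is fixed by $\Frob_q^n$. Let $U_n$ be the set of these classes over $\aQl$, and $\bU_n$ the set over $\aFl$. Each such representation extends to $\pi_1(X_n)$, uniquely up to a character of $\Gal(\overline k/k)$. We call it \emph{dihedral} if its extensions are induced from a subgroup of index two. Put
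\[T_n=\#U_n,\qquad \bT_{n,\ell}=\#\bU_n .\]
By class field theory the characters of $J(k)$ act on both sets by twisting. Let $T'_n$ and $\bT'_{n,\ell}$ be the numbers of orbits, which we call \emph{twist classes}. By the Langlands correspondence $T_n$ and $T'_n$ do not depend on $\ell$, and Drinfeld \cite{Dr} proved an exact formula which gives
\[T_n=Q^{4g-3}\bigl(1+O(Q^{-1/2})\bigr).\]
H.~Yu \cite{Yu} has extended the formula to all ranks.

\subsection{The conjecture}

The mod $\ell$ count was first studied by B\"ockle and Khare \cite{BK}, who proposed the following.

\begin{conj}[{\cite[Conj.~1.3]{BK}}]\label{conj}
Fix $\ell$. Then
\begin{enumerate}
\item $\bT_{n,\ell}/T_n\to1$ as $n\to\infty$ through the integers prime to $\ell$;
\item $\bT'_{n,\ell}/T'_n\to1$ as $n\to\infty$.
\end{enumerate}
\end{conj}

Their lower bound \cite[Thm.~3.13]{BK} is a count of dihedral representations for odd $\ell$. It gives $\bT_{n,\ell}\ge Q^{2g-1-o(1)}$ when $h_n$ is even, and nothing when $h_n$ is odd. We know of no later improvement.

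Our first result is that the conjecture needs a correction.

\begin{theorem}\label{thmA}
If $\ell$ is odd, then $\bT_{n,\ell}\le T_n/h_{n,\ell}$ for all $n$. If $\ell=2$, then both $\bT_{n,2}/T_n$ and $\bT'_{n,2}/T'_n$ are at most $2^{-r_n}+O(Q^{2-2g})$.

Consequently part 1 of Conjecture~\ref{conj} is false for every $X$ and every $\ell$, and part 2 is false for $\ell=2$ and every $X$ in odd characteristic.
\end{theorem}

For odd $\ell$ the failure comes from characters of $\ell$-power order. Their effect is noted in \cite{BK} for $n$ divisible by high powers of $\ell$, but it does not disappear when $n$ is prime to $\ell$.

\subsection{Almost all $\ell$}

The next theorem replaces the dihedral lower bound by the full conjectured one, outside a small set of primes.

\begin{theorem}\label{thmB}
Let $n$ be sufficiently large in terms of $X$, and let $\eps\ge Q^{-1/2}$. Then the product of all primes $\ell\neq p$ for which
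\[\bT_{n,\ell}\le(1-\eps)T_n\qquad\text{or}\qquad \bT'_{n,\ell}\le(1-\eps)T'_n\]
is at most $Q^{13g/\eps}$.
\end{theorem}

For fixed $\eps$ there are therefore only $O(n/\log n)$ exceptional primes. Both ratios tend to $1$ if $\ell$ varies with $n$ in such a way that $(\log\ell)/n\to\infty$. They also tend to $1$ for all but a vanishing proportion of the primes $\ell\le L_n$, as soon as $L_n/n\to\infty$.

The proof compares two estimates for one determinant of Frobenius traces. That a discriminant bounds the number of eigensystems lost under reduction is the basis of Centeleghe's computations over $\Q$ in \cite{Ce}. We obtain a small non-zero determinant from the quasi-orthogonality of trace functions, which was used to count sheaves in \cite{FKM}.

\subsection{Fixed $\ell$}

A given prime could be exceptional in Theorem~\ref{thmB} for all $n$. We prove two results for fixed $\ell$.

Each $\rho\in U_n$ has a normalized extension to $\pi_1(X_{2n})$, defined in \S\ref{sec-det}. Let $v$ be the valuation of $\aQl$ with $v(\ell)=1$. We say that $\rho$ and $\rho'$ are \emph{congruent modulo $\ell^\eps$} if the characteristic polynomials of their normalized extensions agree modulo $\{v\ge\eps\}$. Let $e(\rho)$ be the ramification index of the field generated over $\Q_\ell$ by the traces of $\rho$.

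\begin{theorem}\label{thmC}
Fix $\ell$ and let $n\to\infty$.
\begin{enumerate}
\item The set $U_n$ has at least $T_n/(Cn)^s$ congruence classes modulo $\ell^1$, where $C$ and $s$ depend only on $X$.
\item One has $\bT_{n,\ell}=Q^{4g-3-o(1)}$ if and only if $U_n$ contains $Q^{4g-3-o(1)}$ elements $\rho$ with $e(\rho)\le Q^{o(1)}$.
\end{enumerate}
\end{theorem}

The second result produces mod $\ell$ sheaves with large image, and needs no hypothesis on coefficient fields.

\begin{theorem}\label{thmD}
Suppose that $p$ and $\ell$ are odd. There is a constant $c=c(X,\ell)>0$ such that, for all large $n$ with $r_n\le g-10$, the set $\bU_n$ contains at least
\[c\,Q^{\lfloor(g-r_n-4)/6\rfloor}\]
twist classes of non-dihedral representations.
\end{theorem}

Each of these classes has $h_n/h_{n,\ell}$ elements, and $h_{n,\ell}=O(n^{2g})$ by \cite[Prop.~3.1]{BK}. The case $r_n=0$ is exactly the case in which there are no dihedral representations. Using the dihedral count for the other $n$, we get a lower bound without any condition on $n$.

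\begin{cor}
If $g\ge10$ and $p$ and $\ell$ are odd, then $\bT_{n,\ell}\ge Q^{g+\lfloor(g-4)/6\rfloor-o(1)}$ as $n\to\infty$ through all positive integers.
\end{cor}

Theorem~\ref{thmA} is proved in \S\ref{sec-lift}, Theorems~\ref{thmB} and~\ref{thmC} in \S\ref{sec-cong}, and Theorem~\ref{thmD} in \S\ref{sec-nd}. In \S\ref{sec-misc} we say what remains open. Implied constants depend only on $X$, except in \S\ref{sec-nd} and \S\ref{sec-misc}, where they may also depend on $\ell$.

\section{Lifting and twisting}\label{sec-lift}

\begin{lemma}\label{lem-twist}
Let $E$ be $\aQl$ or $\aFl$, and let $\Xi=\Hom(J(k),E^*)$ act on $U_n$ or $\bU_n$ respectively. The action is free on the non-dihedral elements, and the dihedral elements form $O(Q^{g-1})$ orbits. In particular
\begin{equation}\label{eq-twist}
T_n=h_n\bigl(T'_n+O(Q^{g-1})\bigr),\qquad \bT_{n,\ell}=\frac{h_n}{h_{n,\ell}}\bigl(\bT'_{n,\ell}+O(Q^{g-1})\bigr).
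\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\xi\ne1$ fixes $\rho$. Then $\rho\otimes\xi\cong\rho$ on $\pi_1(X_n)$ for a suitable extension of $\xi$. Hence $\xi^2=1$ and $\rho$ is induced from $\ker\xi$. This proves freeness, and shows that all stabilizers have order at most $2^{2g}$.

A dihedral element is determined by a geometrically connected \'etale double cover $Y\to X_n$ and a character of $\Pic^0(Y)$. There are at most $2^{2g+1}$ such covers. The order of $\Pic^0(Y)$ is $h_n$ times an integer of size $O(Q^{g-1})$, so this group has $O(\#\Xi\cdot Q^{g-1})$ characters with values in $E^*$. Each orbit has at least $2^{-2g}\#\Xi$ elements, and the lemma follows.
\end{proof}

We use the following theorem of de Jong \cite[Thm.~1.2]{dJ}: if $\F$ is a finite field of characteristic $\ell\ne p$, then every continuous representation $\pi_1(X_n)\to\GL_2(\F((t)))$ has finite image on $\pi_1(\bX)$. The next lemma is his lifting argument. We give it in order to cover $\ell=2$.

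\begin{lemma}\label{lem-lift}
Let $\bar\rho\in\bU_n$, and assume that $\bar\rho$ is not dihedral if $\ell=2$. Let $\delta\colon\pi_1(\bX)\to\aZl^*$ be a lift of $\det\bar\rho$ fixed by $\Frob_q^n$. Then $\bar\rho$ has a lift in $U_n$ with determinant $\delta$.
\end{lemma}

\begin{proof}
We first check that $\pi_1(\bX)$ has no non-zero invariants in $\mathfrak{pgl}_2$, the matrices modulo scalars. For odd $\ell$ this is Schur's lemma. Let $\ell=2$, and let $A$ be a non-scalar matrix with $\bar\rho(\gamma)A\bar\rho(\gamma)^{-1}=A+c(\gamma)$ for scalars $c(\gamma)$. These scalars are not all zero, and taking determinants gives $c(\gamma)\in\{0,\tr A\}$. So $\tr A\ne0$, and $A$ has distinct eigenvalues. The trace is thus injective on the invariants, which therefore form the line spanned by $A$. This line is stable under $\pi_1(X_n)$, so that group permutes the two eigenlines of $A$. Then $\bar\rho$ is dihedral, contrary to the assumption.

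By Poincar\'e duality $H^2(\pi_1(\bX),\mathfrak{sl}_2)=0$. Let $\cO$ be the ring of integers of a large enough finite extension of $\Q_\ell$, with uniformizer $\varpi$. The deformations of $\bar\rho$ as a representation of $\pi_1(\bX)$ with determinant $\delta$ are unobstructed, so they are classified by a ring $R=\cO[[t_1,\dots,t_j]]$. Frobenius induces an automorphism $\alpha$ of $R$. The fixed deformations are classified by
\[R'=R/(\alpha(t_1)-t_1,\dots,\alpha(t_j)-t_j),\]
and $\dim R'\ge1$.

Suppose that $R'/\varpi$ is infinite. Then there is a local homomorphism $R'\to\F[[t]]$, with $\F$ finite, whose image is not contained in $\F$. The corresponding deformation is fixed by Frobenius, so it extends to $\pi_1(X_n)$. By de Jong's theorem it has finite image on $\pi_1(\bX)$, and hence its traces there lie in $\F$. This is impossible, since traces generate $R$ topologically \cite{Ca}. Thus $R'$ is finite over $\cO$. As it has positive dimension, it has a $\aQl$-point.
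\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
There are $h_{n,\ell}$ choices for $\delta$ in Lemma~\ref{lem-lift}. This proves the inequality for odd $\ell$.

Let $\ell=2$, and let $\bar\rho$ be non-dihedral. Its lifts are non-dihedral too. Twisting a lift by the $2^{r_n}$ characters of $J(k)$ of order dividing $2$ therefore gives distinct lifts with the same determinant. So $\bar\rho$ has at least $2^{r_n}h_{n,2}$ lifts, and Lemma~\ref{lem-twist} gives
\[h_nT'_n\ \ge\ T_n\ \ge\ 2^{r_n}h_n\bigl(\bT'_{n,2}-O(Q^{g-1})\bigr).\]
Since $\bT_{n,2}\le h_n\bT'_{n,2}$ and $T'_n\sim Q^{3g-3}$, both bounds follow.

Finally, let $n_0$ be the order in $\aFl^*$ of an eigenvalue of $\Frob_q$ on $J[\ell]$. It is prime to $\ell$, and $\ell$ divides $h_n$ for every multiple $n$ of $n_0$. Along these multiples the first ratio is at most $1/\ell+o(1)$, and for $\ell=2$ so is the second.
\end{proof}

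By Theorem~\ref{thmA} and (\ref{eq-twist}), both ratios are at most $1+O(Q^{2-2g})$, uniformly in $\ell$. From now on only lower bounds are at issue.

\section{Asymptotic results on congruences}\label{sec-cong}

\subsection{A determinant of Frobenius traces}\label{sec-det}

Let $\eta$ be the quadratic character of $\Gal(\overline k/k)$, and let $\Pi=\pi_1(X_{2n})$ be its kernel in $\pi_1(X_n)$. Fix a divisor of degree one on $X_n$, with image $\phi$ in $\pi_1(X_n)^{\mathrm{ab}}$. An element of $U_n$ or $\bU_n$ has an extension $\rho$ to $\pi_1(X_n)$ with $\det\rho(\phi)=1$, and this is unique up to twisting by $\eta$. Its restriction to $\Pi$ is the \emph{normalized extension}.

Put $N=T_n$ and $m=8g-4$. Since $m$ is even, we may define
\[a_\rho(y)=Q^{m/2}\tr\rho(\Frob_y)\qquad(\rho\in U_n,\ y\in X(\F_{Q^m})).\]

We use the Langlands correspondence and the Ramanujan bound for $\GL_2$, both due to Drinfeld; see \cite[Thms.~VI.9, VI.10]{La}. Fix embeddings of $\overline\Q$ in $\mathbb C$ and in each $\aQl$. The extensions above correspond to the everywhere unramified cuspidal representations $\pi$ with $\pi\not\cong\pi\otimes\eta$ and with central character trivial on $\phi$. The eigenvalues of $Q^{\deg(x)/2}\rho(\Frob_x)$ are the roots of the Hecke polynomial of $\pi$ at $x$. They are algebraic integers of absolute value $Q^{\deg(x)/2}$. The space of cusp forms is defined over $\Q$. So the $a_\rho$ form a family of $\overline\Z$-valued functions which is independent of $\ell$ and is permuted by $\Gal(\overline\Q/\Q)$.

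\begin{prop}\label{prop-det}
For large $n$ there are points $y_1,\dots,y_N\in X(\F_{Q^m})$ such that $\Delta=\det(a_\rho(y_i))$ satisfies
\[\Delta^2\in\Z,\qquad 0<|\Delta^2|\le Q^{12gN}.\]
\end{prop}

\begin{proof}
For $\rho,\rho'\in U_n$ the sheaf $\rho\otimes\rho'^\vee$ is pure of weight $0$. Its $H^0$ and $H^2$ on $\bX$ vanish unless $\rho=\rho'$, and its $H^1$ has dimension at most $8g-6$. By the Lefschetz formula and Deligne's purity theorem \cite{De},
\[\Bigl|\sum_{y}\tr\rho(\Frob_y)\tr\rho'^\vee(\Frob_y)-\delta_{\rho\rho'}(Q^m+1)\Bigr|\le 8g\,Q^{m/2}.\]
For large $n$ we have $8gN<Q^{4g-2}=Q^{m/2}$. The $N\times N$ matrix of these sums is then strictly diagonally dominant, hence invertible. So the functions $a_\rho$ are linearly independent, and we can choose the $y_i$ with $\Delta\ne0$. Galois conjugation permutes the rows, so $\Delta^2\in\Z$. Hadamard's inequality gives $|\Delta^2|\le(4NQ^m)^N\le Q^{12gN}$.
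\end{proof}

\subsection{Varying $\ell$}

Let $K_\ell$ be the number of distinct semisimplified reductions of the normalized extensions of elements of $U_n$.

\begin{lemma}\label{lem-red}
One has $K_\ell\le\bT_{n,\ell}+O(Q^{2g})$, uniformly in $\ell$.
\end{lemma}

\begin{proof}
A reduction which is irreducible on $\pi_1(\bX)$ is the normalized extension of an element of $\bU_n$. In the remaining case, by Clifford theory, the reduction on $\pi_1(X_n)$ is reducible or induced from $\Pi$. Its semisimplification on $\Pi$ is then a sum of characters $\chi_1\oplus\chi_2$.

The pair of restrictions of $\chi_1,\chi_2$ to $\pi_1(\bX)$ is stable under $\Frob_q^n$. There are at most $h_n^2+h_{2n}=O(Q^{2g})$ such pairs. Fix one. The normalization then determines $\chi_1\chi_2$. Put $\psi=\chi_1\chi_2^{-1}$. Because $\rho|_\Pi$ is irreducible, Ribet's lemma \cite[Prop.~2.1]{Ri} shows that $\psi=1$ or $H^1(\Pi,\psi)\ne0$. In both cases the Frobenius of $\F_{Q^2}$ has the eigenvalue $1$ on $H^0(\bX,\psi)\oplus H^1(\bX,\psi)$, a space of dimension at most $2g+1$. This leaves at most $2g+1$ choices for $\psi$, and for each of them at most two choices for $(\chi_1,\chi_2)$.
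\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The matrix with entries $\sum_\rho a_\rho(y_i)a_\rho(y_j)$ has coefficients in $\Z$ and determinant $\Delta^2$. Group the $\rho$ according to their reductions. Modulo $\ell$ the matrix becomes a sum of $K_\ell$ matrices of rank at most one. Hence $\ell^{N-K_\ell}$ divides $\Delta^2$, and Proposition~\ref{prop-det} gives
\begin{equation}\label{eq-sum}
\sum_{\ell\ne p}(N-K_\ell)\log\ell\le12gN\log Q .
\end{equation}
Let $\ell$ satisfy one of the two inequalities of the theorem. By (\ref{eq-twist}) and $\bT_{n,\ell}\le h_n\bT'_{n,\ell}$, either of them implies $\bT_{n,\ell}\le(1-\eps)N+O(Q^{2g-1})$. We have $Q^{2g}/N=O(Q^{-1})$, so Lemma~\ref{lem-red} gives
\[N-K_\ell\ge\bigl(\eps-O(Q^{-1})\bigr)N\ge\tfrac{12}{13}\,\eps N\]
for large $n$. Now apply (\ref{eq-sum}).
\end{proof}

\subsection{Congruences of given depth}

For a single $\ell$ we estimate $v(\Delta)$ more closely. This is the determinant method of Bombieri and Pila \cite{BP}, in the non-archimedean form of Heath-Brown \cite{HB}.

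\begin{prop}\label{prop-depth}
There are constants $C$ and $s$, depending only on $X$, with the following property. Let $n$ be large, let $0<\eps\le1$, and let $S\subset U_n$ have $\delta N>0$ elements. Then $S$ meets at least $\delta N(\delta\eps/Cn)^s$ congruence classes modulo $\ell^\eps$.
\end{prop}

\begin{proof}
Choose topological generators $\gamma_1,\dots,\gamma_{2g+1}$ of $\Pi$. Let $u(\rho)\in\aZl^{\,s}$ be the vector formed by all $\det\rho(\gamma_i)$ and all $\tr\rho(\gamma_{i_1}\cdots\gamma_{i_\nu})$ with $i_1<\dots<i_\nu$. For $2\times2$ matrices one has
\begin{align*}
A^2&=\tr(A)A-\det A,\\
BA&=-AB+\tr(A)B+\tr(B)A+\tr(AB)-\tr(A)\tr(B).
\end{align*}
So the trace of any positive word in the $\gamma_i$ is a polynomial in $u(\rho)$ with integer coefficients. Positive words are dense in $\Pi$. Hence each column $\rho\mapsto a_\rho(y_i)$ of our matrix is an $\ell$-adic limit of such polynomials.

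Let $\Sigma$ be the intersection of $S$ with a congruence class, let $\rho_0\in\Sigma$, and let $j\ge1$ be an integer. Expand the polynomials in powers of $u(\rho)-u(\rho_0)$. On $\Sigma$, each column is a $\aZl$-linear combination of the monomials of degree less than $j$, plus a vector with entries of valuation at least $j\eps$. There are at most $j^s$ such monomials. By multilinearity, every maximal minor of the rows indexed by $\Sigma$ has valuation at least $j\eps(\#\Sigma-j^s)$.

Suppose that $S$ meets $K$ classes. Laplace expansion along these blocks of rows, together with Proposition~\ref{prop-det}, gives
\[j\eps(\delta N-Kj^s)\le v(\Delta)\le\frac{6gN\log Q}{\log\ell}\le9gN\log Q.\]
Taking $j=\lceil18g\log Q/(\delta\eps)\rceil$ we find $K\ge\delta N/(2j^s)$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Part 1 is the case $S=U_n$, $\eps=1$.

For part 2 let $S$ be the set of $\rho$ with $e(\rho)\le e$, and write $\#S=\delta N$. By uniqueness, the normalized extension of $\rho$ has its characteristic polynomials over the trace field of $\rho$. For $\rho\in S$ their coefficients therefore agree with the Teichm\"uller lifts of their reductions modulo $\{v\ge1/e\}$. So two elements of $S$ with the same semisimplified reduction are congruent modulo $\ell^{1/e}$. Proposition~\ref{prop-depth} and Lemma~\ref{lem-red} give
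\[\bT_{n,\ell}\ge\delta N\Bigl(\frac{\delta}{Cne}\Bigr)^s-O(Q^{2g}).\]
If $e$ and $1/\delta$ are $Q^{o(1)}$, this is $Q^{4g-3-o(1)}$.

Conversely, suppose that $\bT_{n,\ell}=Q^{4g-3-o(1)}$. By Lemmas~\ref{lem-twist} and~\ref{lem-lift}, the number of elements of $\bU_n$ that lift to $U_n$ is $\beta N$ with $\beta=Q^{-o(1)}$. At least half of them have at most $2/\beta$ lifts. The inertia group of $\Q_\ell$ permutes the lifts of a given element, and the orbit of $\rho$ has $e(\rho)$ members. Hence at least $\beta N/2$ elements of $U_n$ satisfy $e(\rho)\le2/\beta$.
\end{proof}

\section{Non-dihedral representations}\label{sec-nd}

In this section $p$ and $\ell$ are odd. We bound from below the rank modulo $\ell$ of a form $(w,w')\mapsto\tr(\theta ww')$ on the Hecke algebra. The operator $\theta$ will vanish on all reducible and all induced representations. The operators $w,w'$ will be chosen so that only boundedly many quadratic fields occur in the trace formula.

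\subsection{A trace formula}

Let $\mathcal B$ be the set of rank two vector bundles on $X_n$, up to isomorphism and tensoring with line bundles. For an effective divisor $E$ and a function $\varphi\colon\mathcal B\to\mathbb C$, put
\[(H_E\varphi)(V)=\sum_{V'}\varphi(V'),\]
where $V'$ runs over the rank two subsheaves of $V$ for which $\det V'\to\det V$ has divisor $E$. These operators commute, and $H_{E+E'}=H_EH_{E'}$ for disjoint $E,E'$. For a closed point $x$, with $Q_x=Q^{\deg x}$, one has
\begin{equation}\label{eq-hecke}
H_xH_{jx}=H_{(j+1)x}+Q_xH_{(j-1)x}\qquad(j\ge1).
\end{equation}
The constant term $\varphi_0(L)$ of $\varphi$ at a line bundle $L$ is the average of $\varphi$ over the extensions of $\cO$ by $L$. Let $\mathcal S$ be the space of cusp forms, defined by $\varphi_0=0$. All cusp forms are supported in one finite subset of $\mathcal B$ \cite[Thm.~1.2.1]{Har}. Write $1_V$ for the indicator function of $V\in\mathcal B$.

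As in \cite[\S4]{YZ}, we remove the continuous spectrum by working in the Eisenstein ideal.

\begin{lemma}\label{lem-eis}
Let $P$ and $P^*$ be linearly equivalent closed points, and let $u$ be a multiple of $H_P-H_{P^*}$ in the Hecke algebra. Then
\[\tr(u\mid\mathcal S)=\sum_{V\in\mathcal B}(u1_V)(V).\]
\end{lemma}

\begin{proof}
One has $(H_P\varphi)_0(L)=\varphi_0(L(P))+Q_P\,\varphi_0(L(-P))$, which depends only on the class of $P$. So $u$ maps every function into $\mathcal S$. Its trace on $\mathcal S$ is therefore its trace on the functions supported in any large finite subset of $\mathcal B$.
\end{proof}

For a reduced effective divisor $B\ne0$, let $\mathcal X(B)$ be the set of quadratic characters of the function field of $X_n$ that are ramified exactly along $B$. It has at most $2^{2g+1}$ elements. For $\chi\in\mathcal X(B)$ let $Y_\chi$ be the corresponding double cover, and let $h_\chi=\#\Pic^0(Y_\chi)/h_n$ be its relative class number. The next lemma computes the terms of trace zero in the Eichler--Selberg formula.

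\begin{lemma}\label{lem-trace}
Let $A=\sum j_xx$ be an effective divisor disjoint from $B$. Assume that $H^0(M(A))=0$ for every line bundle $M$ on $X_n$ with $M^2\cong\cO(B)$. Then
\[\sum_{V\in\mathcal B}(H_{B+2A}1_V)(V)=\sum_{\chi\in\mathcal X(B)}h_\chi\prod_x\Bigl(1+\sum_{i=1}^{j_x}Q_x^{i-1}\bigl(Q_x-\chi(x)\bigr)\Bigr).\]
\end{lemma}

\begin{proof}
The term at $V$ counts subsheaves with divisor $B+2A$ that are isomorphic to some $V\otimes L^{-1}$. Necessarily $L=M(A)$ with $M^2\cong\cO(B)$. Let $\sigma$ be the order of the stabilizer of $V$ in $\Pic(X_n)$. Each such subsheaf arises from $\sigma$ line bundles $L$, and the class of $V$ in $\mathcal B$ contains $h_n/\sigma$ bundles of degree $0$ or $1$. So the left side equals
\[\frac1{h_n}\sum_M\ \sum_{\deg V\in\{0,1\}}\frac{\#\{\psi\colon V\to V\otimes L\mid\operatorname{div}\det\psi=B+2A\}}{\#\Aut V}.\]
The trace of $\psi$ lies in $H^0(L)=0$. Hence $\psi^2$ is a section $\tau$ of $L^2$ with divisor $B+2A$. The pair $(M,\tau)$ determines a character $\chi\in\mathcal X(B)$, and each $\chi$ comes from $(Q-1)/2$ pairs.

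Fix $(M,\tau)$. The pairs $(V,\psi)$ are the torsion-free rank one modules over the order $\cO\oplus L^{-1}$, which has conductor $A$ in $\cO_{Y_\chi}$. As always for quadratic orders, such a module is invertible over a unique larger order, of conductor $\sum i_xx\le A$ say. Its automorphism group is $k^*$. By the conductor exact sequence, the number of invertible modules of any given degree over that order is
\[h_nh_\chi\prod_{i_x>0}Q_x^{i_x-1}\bigl(Q_x-\chi(x)\bigr).\]
We sum over the $i_x$ and over the two degrees. The remaining constant is $\frac1{h_n}\cdot\frac{Q-1}2\cdot2\cdot\frac{h_n}{Q-1}=1$.
\end{proof}

\subsection{Class numbers of double covers}

There are finitely many possible values of $r_n$. So we fix $r\le g-10$ and consider only $n$ with $r_n=r$. Put
\[d=\Bigl\lfloor\frac{g-r-4}6\Bigr\rfloor,\quad b=g-1-3d,\quad a=r+1,\quad f=2b-a,\quad R=g-1+b.\]
Then $d\ge1$, $f\ge g+1$ and $R\equiv d\pmod2$. The space $\Pic(X_n)/2$ has dimension $a$ over $\F_2$.

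Let $\mathcal H$ be the variety over $\F_q$ of tuples $(x_1,\dots,x_a,P,z,M)$, where
\begin{itemize}
\item $x_1,\dots,x_a,z$ are points of $X$, and $P$ is an effective divisor of degree $f$;
\item with $B=x_1+\dots+x_a+P$, the divisor $B+z$ is reduced;
\item $M\in\Pic^b$ satisfies $M^2\cong\cO(B)$.
\end{itemize}
It is smooth of dimension $2b+1$. It carries a universal double cover $Y$ of $X$, branched along $B$, with a marked point above $z$. The anti-invariant parts of the groups $H^1(Y,\F_\ell)$ form a symplectic lisse sheaf $\mathcal V$ of rank $2R$ on $\mathcal H$. Let $\mathcal H'\to\mathcal H$ be the finite \'etale cover that records an ordering of the points of $P$, a basis of $J[2]$, and points $\xi_i\in J$ with $2\xi_i=x_i-x_1$.

For double covers of the projective line, the analogue of the next lemma is a theorem of J.-K.~Yu; see \cite{Hall}.

\begin{lemma}\label{lem-mon}
On every geometric component of $\mathcal H'$, the monodromy group of $\mathcal V$ is $\Sp_{2R}(\F_\ell)$.
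\end{lemma}

\begin{proof}
We must show that $\mathcal H'$ has as many geometric components as the space of symplectic bases of $\mathcal V$ over it. Lift $\bX$ to the Witt vectors of $\overline\F_q$. Both spaces then lift to finite \'etale covers of the space of $2b+1$ distinct ordered points on the curve. That space is the complement of a relative normal crossings divisor in a smooth proper scheme, obtained by blowing up diagonals as in \cite{FM}. For such covers the two geometric fibers have the same number of components \cite[Prop.~7.7]{EVW}. We may therefore work over $\mathbb C$.

Fix a point of $\mathcal H'$, with branch points $x_1,\dots,x_{2b}$. Identify the fiber of $\mathcal V$ with the anti-invariant part $W$ of $H_1(Y,\F_\ell)$. Let $\alpha$ be an arc that joins two branch points and avoids the other marked points. Its preimage is a simple closed curve, with a class $v_\alpha\in W$. Let the two endpoints make a full turn about each other inside a thin disc around $\alpha$. This loop of configurations is null-homotopic in $X^{2b+1}$. Since $\mathcal H'$ is the restriction of a covering space of $X^{2b+1}$, the loop lifts to a loop in $\mathcal H'$. Its monodromy is the square of the Dehn twist about the preimage of $\alpha$. So the monodromy group contains the maps $w\mapsto w\pm2\langle w,v_\alpha\rangle v_\alpha$.

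Present the surface as a $(4g+2)$-gon with opposite sides identified. It has two vertices, which we take to be $x_1$ and $x_2$, and $2g+1$ edges joining them. Join $x_1$ to each of $x_3,\dots,x_{2b}$ by arcs inside the polygon that avoid $z$ and meet only at $x_1$. This cell decomposition lifts to one of $Y$ in which the involution fixes every vertex. There are thus no anti-invariant $0$-chains, and the classes $v_\alpha$ of our edges span $W$. The edge $\beta$ ending at $x_3$ meets every other edge $\alpha$ only at $x_1$, so $\langle v_\alpha,v_\beta\rangle=\pm1$.

It follows that a non-zero subspace stable under our transvections contains some $v_\alpha$, hence $v_\beta$, hence all of $W$. For odd $\ell$, an irreducible subgroup of $\Sp_{2R}(\F_\ell)$ generated by transvections is the whole group (\cite{McL}; see also \cite[Thm.~3.1]{Hall}).
\end{proof}

Call $(x_1,\dots,x_a,P)$ \emph{admissible} if the $x_i$ are points of $X(k)$ that generate $\Pic(X_n)/2$, and $P$ is a closed point of $X_n$ of degree $f$.

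\begin{prop}\label{prop-class}
For large $n$ there are $\gg Q^{2b}$ admissible tuples for which some $\chi\in\mathcal X(B)$, where $B=x_1+\dots+x_a+P$, satisfies
\begin{equation}\label{eq-unit}
h_\chi+(-1)^dh_{\chi\eta}\not\equiv0\pmod\ell .
\end{equation}
\end{prop}

\begin{proof}
By Weil's bound, the closed points of any given degree become equidistributed among the classes in $\Pic(X_n)/2$ of that parity. The odd classes contain a basis. So there are $\gg Q^{2b}$ admissible tuples with $B\in2\Pic(X_n)$, and $\gg Q^{2b+1}$ points of $\mathcal H(k)$ above them.

Admissibility of a point of $\mathcal H(k)$ depends only on its Frobenius class in $\mathcal H'\to\mathcal H$. Indeed, it means that Frobenius permutes the points of $P$ cyclically, and that the torsors of halves of the $x_i-x_1$ generate $H^1(k,J[2])=J(k)/2$. By Lemma~\ref{lem-mon}, the joint geometric monodromy group of $\mathcal V$ and $\mathcal H'$ contains $\Sp_{2R}(\F_\ell)\times1$ on every component of $\mathcal H$. We apply the Chebotarev theorem for varieties over finite fields \cite[Thm.~9.7.13]{KS}. It shows that, for any symplectic similitude $\gamma$ with multiplier $Q$, there are $\gg Q^{2b+1}$ admissible points at which Frobenius acts on $\mathcal V$ as a conjugate of $\gamma$.

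At such a point $h_\chi\equiv\det(1-\gamma)$ and $h_{\chi\eta}\equiv\det(1+\gamma)$ modulo $\ell$. Take $\gamma$ block diagonal, with $2\times2$ blocks of determinant $Q$ and traces $t_1,\dots,t_R\in\F_\ell$. The left side of (\ref{eq-unit}) becomes
\[\prod_{i=1}^R(1+Q-t_i)+(-1)^d\prod_{i=1}^R(1+Q+t_i).\]
This polynomial has degree at most one in each $t_i$. Since $R\equiv d\pmod2$, the coefficient of $t_1\cdots t_R$ is $\pm2$. So it is non-zero for some choice of the $t_i$. Each tuple lies below $O(Q)$ points of $\mathcal H(k)$, and the proposition follows.
\end{proof}

\subsection{The rank of the trace form}

\begin{proof}[Proof of Theorem~\ref{thmD}]
The letters $D,D'$ will denote closed points of $X_n$ of degree $d$.

\smallskip
\emph{Step 1: the choice of $\theta$.} For $M\in\Pic^b(X_n)$, call a pair $(D,D')$ \emph{bad} if $H^0(M(D+D'))\ne0$. We allow $D=D'$. The degree of $M(D+D')$ is $g-1-d$, so each pair is bad for $O(Q^{g-1-d})$ line bundles $M$. There are $O(Q^{2d})$ pairs. Hence only $O(Q^{g-1/2})$ line bundles $M$ have more than $Q^{d-1/2}$ bad pairs. Call these \emph{exceptional}.

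From the tuples of Proposition~\ref{prop-class} discard those for which
\begin{enumerate}
\item $P$ is the only closed point in its divisor class, or
\item $\cO(B)$ is the square of an exceptional $M$.
\end{enumerate}
Fix the $x_i$. The first condition holds for at most $h_n=O(Q^{f-1})$ points $P$. The second confines $P$ to $O(Q^{g-1/2})$ classes. A non-special class contains $O(Q^{f-g})$ effective divisors. There are $O(Q^{g-1})$ special effective divisors in all, since each is part of a canonical divisor. So we discard $O(Q^{2b-1/2})$ tuples, and for large $n$ one remains.

Fix such a tuple, and a closed point $P^*\ne P$ linearly equivalent to $P$. Put $B^*=x_1+\dots+x_a+P^*$ and
\[\theta=H_B-H_{B^*}=H_{x_1}\cdots H_{x_a}(H_P-H_{P^*}).\]
Let $\mathcal D_0$ be the set of $D$ that are disjoint from $B+B^*$ and lie in no bad pair for any square root of $\cO(B)\cong\cO(B^*)$. It omits only $O(Q^{d-1/2})$ points of degree $d$.

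\smallskip
\emph{Step 2: the geometric side.} Put $w_D=Q^{-d}H_{2D}-1$. By (\ref{eq-hecke}),
\[w_D=Q^{-d}H_D^2-2,\qquad w_D^2=Q^{-2d}H_{4D}-Q^{-d}H_{2D}+2.\]
Let $\mathcal X=\mathcal X(B)\sqcup\mathcal X(B^*)$. Put $c_\chi=h_\chi$ for $\chi\in\mathcal X(B)$ and $c_\chi=-h_\chi$ for $\chi\in\mathcal X(B^*)$, and let $\omega_\chi(D)=Q^{-d}(1-\chi(D))$. The local factor of Lemma~\ref{lem-trace} at $D$, extended linearly, takes the value $\omega_\chi(D)$ on $w_D$. On $w_D^2$ it takes the value
\[2+Q^{-2d}(1-\chi(D))=\omega_\chi(D)^2+2-Q^{-2d}(1-\chi(D)).\]
For $D,D'\in\mathcal D_0$ the hypothesis of Lemma~\ref{lem-trace} holds for $B$ and $B^*$ and every $A\le D+D'$. So Lemmas~\ref{lem-eis} and~\ref{lem-trace} give
\begin{equation}\label{eq-gram}
\tr(\theta w_Dw_{D'}\mid\mathcal S)=\sum_{\chi\in\mathcal X}c_\chi\,\omega_\chi(D)\,\omega_\chi(D')+\delta_{DD'}\,\kappa(D),
\end{equation}
where
\[\kappa(D)=(2-Q^{-2d})\sum_{\chi\in\mathcal X}c_\chi+Q^{-2d}\sum_{\chi\in\mathcal X}c_\chi\,\chi(D).\]

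Let $G$ be the Galois group of the compositum of the covers $Y_\chi$, $\chi\in\mathcal X$. It is an elementary abelian $2$-group of bounded order, and $\eta$ is one of its characters. The Frobenius elements of the points $D$ lie in the coset $\eta=(-1)^d$. They become equidistributed there, uniformly in our choices, by Weil's bound.

On this coset take the constant function and one character from each pair $\{\chi,\chi\eta\}\subset\mathcal X$. These functions are linearly independent modulo $\ell$, as $\ell$ is odd. In terms of them the coefficient of $\chi$ in $\kappa$ is $Q^{-2d}(c_\chi+(-1)^dc_{\chi\eta})$. By (\ref{eq-unit}) one such coefficient is a unit at $\ell$. Therefore the set
\[\mathcal D=\{D\in\mathcal D_0\mid\kappa(D)\not\equiv0\bmod\ell\}\]
has $\gg Q^d$ elements. Modulo $\ell$, the matrix (\ref{eq-gram}) on $\mathcal D\times\mathcal D$ is an invertible diagonal matrix plus a matrix of rank at most $2^{2g+2}$. Its rank is thus $\gg Q^d$.

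\smallskip
\emph{Step 3: the spectral side.} The space $\mathcal S$ has a basis of Hecke eigenforms $\pi$. By Drinfeld's theorem each has a representation $\rho_\pi\colon\pi_1(X_n)\to\mathrm{SL}_2(\aQl)$ such that $H_x$ acts by $Q_x^{1/2}\tr\rho_\pi(\Frob_x)$. Then
\begin{equation}\label{eq-spec}
\tr(\theta w_Dw_{D'}\mid\mathcal S)=\sum_\pi\theta(\pi)\,w_D(\pi)\,w_{D'}(\pi),
\end{equation}
with $w_D(\pi)=(\tr\rho_\pi(\Frob_D))^2-2$.

Suppose that $\theta(\pi)$ is an $\ell$-adic unit, and let $\bar\rho$ be the semisimplified reduction of $\rho_\pi$. Its traces at $P$ and $P^*$ differ. By class field theory it is not a sum of two characters. Its traces at the $x_i$ are non-zero, while every quadratic character of $\pi_1(X_n)$ takes the value $-1$ at some $x_i$. So $\bar\rho$ is not induced from a subgroup of index two. By Clifford theory, and because $\Gal(\overline k/k)$ is procyclic, $\bar\rho$ is irreducible on $\pi_1(\bX)$. It thus defines a non-dihedral element of $\bU_n$.

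The function $\tr^2/\det$ is unchanged by twisting. So the reduction of the vector $(w_D(\pi))_{D\in\mathcal D}$ depends only on the twist class of that element. By (\ref{eq-spec}), the rank of our matrix modulo $\ell$ is at most the number of non-dihedral twist classes in $\bU_n$. Comparison with Step 2 proves the theorem.
\end{proof}

\section{Miscellaneous remarks}\label{sec-misc}

\subsection{The size of the images}

By Dickson's classification, the projective image of $\pi_1(X_n)$ under a non-dihedral element of $\bU_n$ is $A_4$, $S_4$, $A_5$, or a conjugate of $\mathrm{PSL}_2(\F_{\ell^j})$ or $\mathrm{PGL}_2(\F_{\ell^j})$. Since $\pi_1(X_n)$ has $2g+1$ topological generators, it has at most $\ell^{3j(2g+1)}$ homomorphisms to $\mathrm{PGL}_2(\F_{\ell^j})$. Hence almost all of the twist classes in Theorem~\ref{thmD} have projective image containing $\mathrm{PSL}_2(\F_{\ell^j})$ with $j\gg n$.

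\subsection{What remains open}

At the end of \cite[\S4.1]{BK} the possibility is left open that, for large $\ell$, one has $\bT_{n,\ell}=T_n$ for all $n$ prime to $\ell$. Theorem~\ref{thmA} excludes this for every $\ell$. What survives of Conjecture~\ref{conj} is its second part for odd $\ell$. By (\ref{eq-twist}) that part is equivalent to a positive answer to the following question.

\begin{que}
For a fixed odd prime $\ell\ne p$, is $\bT_{n,\ell}$ asymptotic to $T_n/h_{n,\ell}$ as $n\to\infty$?
\end{que}

We have not been able to decide this. For fixed $\ell$ we also have no unconditional exponent larger than the dihedral exponent $2g-1$. The inequality (\ref{eq-sum}) cannot give one, because a single prime contributes at most $N\log\ell$ to its left side. Lemma~\ref{lem-trace} applies only to operators $H_E$ with $\deg E\le2g-2$, and beyond that range the class numbers of unboundedly many double covers enter the trace formula. By Theorem~\ref{thmC}, reaching the exponent $4g-3$ is equivalent to bounding the ramification of $\ell$ in enough of the coefficient fields.

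\end{document}
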